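\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\I}{1\!{\mathrm l}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{Positive Maps on Orlicz Spaces of Arbitrary von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L52, 46E30 (Primary); 46L51, 46B70, 47L90 (Secondary)}

\begin{abstract}
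The problem of lifting positive maps from a von Neumann algebra to its noncommutative Orlicz spaces is solved for algebras of any type. A positive map which is subinvariant for given faithful normal semifinite weights is shown to act boundedly on all of Labuschagne's crossed product Orlicz spaces, with an absolute constant. Neither complete positivity nor compatibility with the modular groups is required, and the Orlicz function is arbitrary. We also prove that all these spaces are Banach spaces and satisfy K\"othe duality. In the case of a state, $L\log(L+1)$ turns out to be the span of the states of finite relative entropy.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the passage from a positive map on a von Neumann algebra to a map on the associated Orlicz spaces. Labuschagne and Majewski \cite[Theorem 5.1]{LM} used interpolation to show that a positive map $T$ between semifinite algebras lifts to every Orlicz space if $\tau_2\circ T\le C\tau_1$. Their aim was a dynamics for regular statistical models, which they later based on the pair $\langle L^{\cosh-1},L\log(L+1)\rangle$ \cite{ML}. The algebras of large quantum systems are typically of type III, and for these Labuschagne \cite{L} constructed Orlicz spaces inside the crossed product. (The spaces of Bekjan \cite{B} are a different family, and are not considered here.)

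Much less is known in that setting. For Haagerup $L^p$-spaces the lifting theorem holds by complex interpolation (see \cite{GL} and \cite[Theorem 5.1]{HJX}). For other Orlicz spaces the closest result we know is that of \cite{LM2}. It covers a restricted class of spaces, containing $L^{\cosh-1}$, and completely positive maps in detailed balance with a state. Such maps commute with the modular group, and therefore extend to the crossed product. Even normability was established only under a restriction on the Orlicz function \cite[Theorem 3.13]{L}, and Section 5 of the preprint version of \cite{LM2} suggests that it fails for $L\log(L+1)$. We remove all of these restrictions.

Section 2 fixes the framework. In section 3 we characterize the functionals which are represented by elements of an Orlicz space. Section 4 contains the central inequality, which concerns positive maps and is proved entirely inside the given algebras. Normability and duality for every Orlicz function are deduced in section 5. Our main result, Theorem \ref{main} in section 6, states that \emph{every positive map with $T(\I)\le C\I$ and $\nu_2\circ T\le C\nu_1$ lifts to every Orlicz space}. We show there as well that the spaces do not arise from an interpolation method, unless they are $L^p$-spaces. In section 7 the pair $\langle L^{\cosh-1},L\log(L+1)\rangle$ is matched with the spaces which Streater \cite{S} and Jen\v{c}ov\'a \cite{J} built from free energy and relative entropy.

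\section{Preliminaries}

Let $\M$ be a von Neumann algebra with a faithful normal semifinite weight $\nu$. Put $\fn=\{b\in\M:\nu(b^*b)<\infty\}$ and $\fm=\operatorname{span}\fn^*\fn$. When there are two algebras we add subscripts $1,2$. The notation $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$, independent of all algebras, weights, maps and functions.

We write $\A$ for the crossed product of $\M$ by the modular group, $\theta$ for the dual action, $\tau$ for the trace with $\tau\circ\theta_s=e^{-s}\tau$, and $\widetilde\A$ for the algebra of $\tau$-measurable operators \cite{Tp}. The density $h$ of the dual weight is nonsingular, $\theta_s(h)=e^{-s}h$, and $h^{it}$ implements the modular group. The space $L^p(\M)$ consists of the $k\in\widetilde\A$ with $\theta_s(k)=e^{-s/p}k$, and $\tr$ is the canonical functional on $L^1(\M)$. The generalised singular values satisfy \cite{FK}
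\[
\mu_{s+t}(k+l)\le\mu_s(k)+\mu_t(l),\qquad \mu_{s+t}(kl)\le\mu_s(k)\mu_t(l),
\]
and $\mu_t(k)=t^{-1/p}\|k\|_p$ for $k\in L^p(\M)$.

The same notation applies to $\M\ot B(\ell^2)$, whose crossed product is $\A\ot B(\ell^2)$. A \emph{column} is a measurable operator over the latter algebra with just one nonzero column of entries. The columns with $\theta_s(A)=e^{-s/2}A$ form the Hilbert space $\ell^2(L^2(\M))$. The bounded operators on it which commute with the right action of $\M$ are the left multiplications by elements of $\M\ot B(\ell^2)$. Inner products $(\cdot|\cdot)$ are linear in the first variable.

An element $b\in\M$ belongs to $\fn$ exactly when $h^{1/2}b^*\in L^2(\M)$. In that case $\|h^{1/2}b^*\|_2^2=\nu(b^*b)$, and these vectors are dense in $L^2(\M)$ (see \cite{GL}). Let $g>0$ be continuous on $(0,\infty)$ with $g(t)^2/(1+t)$ bounded. By splitting the spectrum of $h$ at $1$ one sees that $g(h)b^*\in\widetilde\A$ for $b\in\fn$. If $g,g'$ are two such functions and $g(t)g'(t)=t^{1/2}$, then
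\begin{equation}\label{prod}
(g(h)d^*)^*\,(g'(h)b^*)=d\,(h^{1/2}b^*),\qquad b,d\in\fn,
\end{equation}
since both sides agree on the $\tau$-dense domain of $h^{1/2}b^*$.

\begin{lemma}\label{inj}
If $A$ is a column or an element of $\widetilde\A$, and $A\,(g(h)b^*)=0$ for all $b\in\fn$, then $A=0$.
\end{lemma}

\begin{proof}
Let $e\in\A$ be the largest projection with $e\,g(h)b^*=0$ for all $b\in\fn$. It suffices to show that $e=0$. As $\fn$ is invariant under the modular group, $e$ commutes with $h$. For $E=\chi_{[1/n,n]}(h)$ the operator $eEg(h)$ is therefore bounded and annihilates the $\sigma$-weakly dense set $\fn^*$. Hence $eE=0$ for every $n$.
\end{proof}

A function $\varphi:(0,\infty)\to(0,\infty)$ is \emph{quasi-concave} if both $\varphi$ and $\varphi_*(t)=t/\varphi(t)$ are nondecreasing. Then $\varphi$ is continuous, and $\varphi(t)\le\varphi(r)\max\{1,t/r\}$. Put $\delta_s=(\varphi(e^{-s}h)/\varphi(h))^{1/2}$. The operator $\delta_s^2$ lies between the scalars $1$ and $e^{-s}$.

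\begin{definition}[\cite{L}, in the form given in \cite{LM3}]
We set
\[
L^\varphi(\M)=\{a\in\widetilde\A:\theta_s(a)=\delta_sa\delta_s\text{ for all }s\},\qquad \|a\|_\varphi=\mu_1(a).
\]
The Orlicz space of an Orlicz function $\Psi$ is the space obtained from its fundamental function $\varphi(t)=1/\Psi^{-1}(1/t)$.
\end{definition}

The function $\varphi(t)=t^{1/p}$ gives $L^p(\M)$ with its usual norm. If $\nu$ is a trace one recovers the Orlicz spaces of \cite{LM} (see \cite[Section 2]{L}). If $\varphi$ belongs to $\Psi$, then $\varphi_*$ is within a factor $2$ of the fundamental function of the complementary function $\Psi^*$. Since $\mu_1(\theta_s(a))=\mu_{e^s}(a)$, we have
\begin{equation}\label{mu}
\min\{1,1/t\}\|a\|_\varphi\le\mu_t(a)\le\max\{1,1/t\}\|a\|_\varphi .
\end{equation}
Thus $\|a+a'\|_\varphi\le2(\|a\|_\varphi+\|a'\|_\varphi)$, and this quasi-norm induces the measure topology. Being closed in $\widetilde\A$, the space $L^\varphi(\M)$ is complete.

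Elements of $L^\varphi(\M)$ act as functionals on $\fm$. For $b\in\fn$ let $D_b=\varphi_*(h)^{1/2}b^*$. Then $\theta_s(D_b)=e^{-s/2}\delta_s^{-1}D_b$, so that $D_{b'}^*aD_b\in L^1(\M)$ for $a\in L^\varphi(\M)$. Define
\[
\langle a,b^*b'\rangle=\tr(D_{b'}^*aD_b).
\]
This extends linearly to $\fm$. Indeed, given $y=\sum b_i^*b_i'$, put $d=(\sum b_i^*b_i+b_i'^*b_i')^{1/2}$ and write $b_i=x_id$, $b_i'=x_i'd$ with $x_i,x'_i\in\M$ vanishing on $\ker d$. The sum of the traces is $\tr(D_d^*aD_d\sum x_i^*x_i')$, and $y=0$ forces $\sum x_i^*x_i'=0$.

Call a linear functional $f$ on $\fm$ \emph{normal} if $x\mapsto f(b^*xb)$ belongs to $\M_*$ for every $b\in\fn$. Since $\langle a,b^*xb'\rangle=\tr(xD_{b'}^*aD_b)$, the functional $\langle a,\cdot\rangle$ is normal, and by Lemma \ref{inj} it determines $a$. If $\varphi'/\varphi$ is bounded above and below, multiplication on both sides by $(\varphi'/\varphi)^{1/2}(h)$ is an isomorphism of $L^\varphi(\M)$ onto $L^{\varphi'}(\M)$ which preserves these functionals.

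In the case $\varphi=1$ we use square brackets:
\[
[x,b^*b']=(xh^{1/2}b^*\,|\,h^{1/2}b'^*),\qquad x\in\M,\quad b,b'\in\fn .
\]
By \eqref{prod} this form is symmetric on $\fm\times\fm$. For $x\in\M^+$ and $y\in\fm^+$ we have $0\le[x,y]\le\|x\|\nu(y)$. Moreover
\begin{equation}\label{weight}
\nu(x)=\sup\{[x,y]:y\in\fm^+,\ \|y\|\le1\},\qquad x\in\M^+ .
\end{equation}
This is because $\nu$ is the supremum of the normal functionals $\omega\le\nu$ \cite{H}. The density of such an $\omega$ satisfies $h_\omega^{1/2}=h^{1/2}b^*$ for a contraction $b\in\M$, so that $b\in\fn$ and $\omega=[\,\cdot\,,b^*b]$.

The canonical embedding $i_\varphi:\fm\to L^\varphi(\M)$ is given by
\[
i_\varphi(d^*d')=(\varphi(h)^{1/2}d^*)(\varphi(h)^{1/2}d'^*)^* .
\]
By \eqref{prod} we have $\langle i_\varphi(x),y\rangle=[x,y]$, which also shows that $i_\varphi$ is well defined and linear. We abbreviate $\|i_\varphi(x)\|_\varphi$ to $\|x\|_\varphi$. For $y=b^*b$ one has $\|y\|_{\varphi_*}=\mu_1(D_b)^2$ and $\|D_b^*aD_b\|_1=3\mu_3(D_b^*aD_b)$. Consequently
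\begin{equation}\label{holder}
|\langle a,y\rangle|\le3\|a\|_\varphi\|y\|_{\varphi_*},\qquad a\in L^\varphi(\M),\quad y\in\fm^+ .
\end{equation}

We call a positive linear map $T:\M_1\to\M_2$ \emph{sub-Markov} if $T(\I)\le\I$ and $\nu_2\circ T\le\nu_1$. Such a map is a contraction and sends $\fm_1$ into $\fm_2$. It need not be normal. The following dual map goes back to Petz \cite{P}.

\begin{lemma}\label{dual}
For every sub-Markov $T$ there is a unique normal sub-Markov map $T^\dagger:\M_2\to\M_1$ with $[T^\dagger y,x]=[y,Tx]$ for $y\in\M_2$, $x\in\fm_1$. If $f$ is a normal functional on $\fm_1$, then $f\circ T^\dagger$ is normal on $\fm_2$.
\end{lemma}

\begin{proof}
For $y\in\M_2^+$ the form $(h^{1/2}b^*,h^{1/2}b'^*)\mapsto[y,T(b^*b')]$ on $L^2(\M_1)$ is positive and bounded by $\|y\|$. Its operator commutes with the right action, and hence is an element $T^\dagger y$ of $\M_1^+$. The resulting linear map preserves suprema of increasing nets, and $T^\dagger(\I)\le\I$. For $y\in\fm_2^+$ and a contraction $x\in\fm_1^+$ we have $[T^\dagger y,x]=[Tx,y]\le\nu_2(y)$. So $\nu_1\circ T^\dagger\le\nu_2$ by \eqref{weight}.

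Given $b\in\fn_2$, let $d=T^\dagger(b^*b)^{1/2}\in\fn_1$, with support $e$. Then $T^\dagger(b^*xb)=dS(x)d$ for a normal positive map $S:\M_2\to e\M_1e$. This proves the last claim.
\end{proof}

\section{Describing the functionals represented by an Orlicz space}

We first replace $\varphi$ by a lacunary sequence. This device is familiar from the interpolation theory of Janson \cite{Ja} and Ovchinnikov \cite{O}.

A \emph{scale} is a family $(u_j,v_j)$, indexed by an interval of integers, with
\[
u_{j+1}\ge2u_j,\qquad v_{j+1}\ge2v_j .
\]
Its entries are finite and positive, with two exceptions. At the first index, if there is one, one of the two entries may be $0$. At the last index, if there is one, one of the two entries may be $\infty$.

\begin{lemma}\label{scale}
For every quasi-concave $\varphi$ there is a scale such that for each $t>0$ there are indices $j,k$ with
\[
u_j^{-2}+v_j^2t\le8\varphi(t),\qquad v_k^{-2}+u_k^2t\le8\varphi_*(t).
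\]
\end{lemma}

\begin{proof}
Put $t_0=1$. For $j\ge0$ let $t_{j+1}$ be the largest $t$ at which both $\varphi$ and $\varphi_*$ are at most a quarter of their values at $t_j$. For $j\le0$ let $t_{j-1}$ be the smallest $t$ at which both are at least four times their values at $t_j$. We stop in either direction if there is no such $t$. Set $u_j=\varphi(t_j)^{-1/2}$ and $v_j=\varphi_*(t_j)^{-1/2}$.

As $t_{j+1}\le t_j/16$, the points $t_j$ divide $(0,\infty)$ into intervals. On each of them one of $\varphi,\varphi_*$ varies by a factor of at most $4$. By symmetry assume that $\varphi$ does. For $t\in[t_{j+1},t_j]$ we then have
\[
u_j^{-2}+v_j^2t=\varphi(t_j)\Big(1+\frac t{t_j}\Big)\le8\varphi(t),\qquad
v_{j+1}^{-2}+u_{j+1}^2t=\frac{t_{j+1}+t}{\varphi(t_{j+1})}\le8\varphi_*(t).
\]
If the interval is $(0,t_j]$, the first estimate stands, and we append $(u_{j+1},v_{j+1})=(2u_j,\infty)$ to obtain the second. If it is $[t_{j+1},\infty)$, the second stands, and we prepend $(u_j,v_j)=(u_{j+1}/2,0)$ to obtain the first.
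\end{proof}

By a \emph{family over $\fn$} we mean finitely many columns $a_j$ with entries in $\fn$, all of the same finite height. Thus $a_j^*a_k\in\fm$. We write $|a|^2=a^*a$.

\begin{definition}
Given a scale, $\J=\J(\M)\subset\fm^+$ is the set of elements $|\sum_ja_j|^2$, where $(a_j)$ is a family over $\fn$ which uses only indices with $u_j>0$ and $v_j<\infty$, and
\[
\Big\|\sum_ju_j^{-2}a_ja_j^*\Big\|\le1,\qquad\sum_jv_j^2\,\nu(a_j^*a_j)\le1 .
\]
The set $\J_*$ is defined in the same way with $u$ and $v$ interchanged.
\end{definition}

Whenever $\varphi$ is given, these sets refer to the scale of Lemma \ref{scale}. The roles of $(\varphi,\J)$ and $(\varphi_*,\J_*)$ are symmetric.

\begin{theorem}\label{rep}
Let $f$ be a hermitian normal functional on $\fm$ with $|f|\le1$ on $\J_*$. There exist a column $A$ and a self-adjoint contraction $w\in\M\ot B(\ell^2)$ such that
\[
\theta_s(A)=A\delta_s,\qquad\mu_1(A)^2\le47,\qquad f=\langle A^*wA,\cdot\rangle .
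\]
The element $a=A^*wA$ of $L^\varphi(\M)$ has $\|a\|_\varphi\le94$, and it is positive if $f$ is.
\end{theorem}

\begin{proof}
Let $j$ run over the indices with $v_j>0$ and $u_j<\infty$, and put $p_j=1/v_j$, $q_j=u_j$. These numbers are finite and not both zero.

\emph{Step 1: domination by a normal functional.} For a family $\beta=(b_j)$ over $\fn$ write
\[
b=\sum_jb_j,\qquad P(\beta)=(p_jp_kb_j^*b_k)_{j,k}\in\M\ot B(\ell^2),\qquad Q(\beta)=\sum_jq_j^2\nu(b_j^*b_j).
\]
Since $\|P(\beta)\|=\|\sum p_j^2b_jb_j^*\|$, homogeneity gives $|f(b^*b)|\le\|P(\beta)\|+Q(\beta)$. The quantities $f(b^*b)$, $P(\beta)$ and $Q(\beta)$ are additive when two families are stacked on top of each other. So for either sign the set
\[
\{P(\beta):\pm f(b^*b)-Q(\beta)\ge1\}
\]
is convex, and consists of positive operators of norm at least $1$. Separate it from the open convex set of self-adjoint operators with spectrum in $(-\infty,1)$. This yields a state $\omega_\pm$ on $\M\ot B(\ell^2)$ which is at least $1$ on the set. By homogeneity,
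\begin{equation}\label{dom}
\pm f(b^*b)\le Q(\beta)+\omega_\pm(P(\beta))\qquad\text{for all }\beta .
\end{equation}

From now on the $b_j$ have height one. Applying \eqref{dom} to $(x^{1/2}b_j)$, we see that
\[
x\mapsto\sum_jq_j^2\nu(b_j^*xb_j)+\omega_\pm\big((p_jp_kb_j^*xb_k)_{j,k}\big)\mp f(b^*xb)
\]
is a positive functional on $\M$. Its first and last terms are normal, and the singular part of $\omega_\pm$ contributes a singular functional. The normal part of a positive functional is positive, so \eqref{dom} persists with $\omega_\pm$ replaced by its normal part. Let $\xi\in L^2(\M\ot B(\ell^2))$ be the square root of the density of the sum of these two normal parts. Then $\mu_1(\xi)=\|\xi\|_2\le\sqrt2$, and
\[
|f(b^*b)|\le\|V(\beta)\|_2^2,\qquad\text{where}\quad V(\beta)=(q_jh^{1/2}b_j^*)_j\oplus\xi\,(p_jb_j^*)_j .
\]
Here $V(\beta)\in\ell^2(L^2(\M))$ is obtained by stacking the two columns shown.

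\emph{Step 2: factorization.} By the last inequality there is a self-adjoint contraction $c$ on $\ell^2(L^2(\M))$, vanishing on the orthogonal complement of the range of $V$, with
\[
(cV(\beta)\,|\,V(\beta'))=f(b^*b').
\]
Since $V(x\beta)=V(\beta)x^*$ for $x\in\M$, the operator $c$ commutes with the right action. Hence $c\in\M\ot B(\ell^2)$. If $b=0$ then $cV(\beta)=0$. So the vector
\[
Y(b)=|c|^{1/2}V(\beta)
\]
depends on $b=\sum b_j$ alone.

\emph{Step 3: construction of $A$.} Put $g_j(t)=(p_j^2+q_j^2t)^{1/2}$ and $g(t)=(1+t)^{1/2}$. Stacking two operators as before, let
\[
W=\operatorname{diag}\big(q_jh^{1/2}/g_j(h)\big)\oplus\xi\operatorname{diag}\big(p_j/g_j(h)\big).
\]
Both diagonal operators are contractions, so $W$ is measurable and $\mu_1(W)\le1+\sqrt2$. Let $W_j$ be its $j$-th column. Taking for $\beta$ the family with the single entry $b$ at place $j$, we get $Y(b)=|c|^{1/2}W_j\,g_j(h)b^*$. Thus the column $Z_j=|c|^{1/2}W_j\,(g_j/g)(h)$ satisfies $Z_j\,g(h)b^*=Y(b)$ for all $b\in\fn$. By Lemma \ref{inj}, $Z_j=Z$ does not depend on $j$.

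Lemma \ref{scale} provides a Borel partition $(E_j)$ of $(0,\infty)$ with $g_j^2\le8\varphi_*$ on $E_j$. The column $\rho$ with entries $(g_j\varphi_*^{-1/2}\chi_{E_j})(h)$ is bounded by $\sqrt8$. Define
\[
A=|c|^{1/2}W\rho .
\]
Then $\mu_1(A)^2\le8(1+\sqrt2)^2\le47$. For every $j$ we have $A\,(\varphi_*^{1/2}/g)(h)\,\chi_{E_j}(h)=Z\chi_{E_j}(h)$. Hence $A\,(\varphi_*^{1/2}/g)(h)=Z$, and so
\[
AD_b=Y(b),\qquad b\in\fn .
\]
Applying $\theta_s$ gives $\theta_s(A)\delta_s^{-1}D_b=AD_b$. So $\theta_s(A)=A\delta_s$ by Lemma \ref{inj}.

With $w=\operatorname{sgn}c$, the element $a=A^*wA$ lies in $L^\varphi(\M)$, and
\[
\langle a,b^*b'\rangle=(wY(b)\,|\,Y(b'))=f(b^*b').
\]
By \eqref{mu}, $\mu_1(a)\le\mu_{1/2}(A^*A)\le2\mu_1(A)^2\le94$. If $f$ is positive, then so are $c$ and $a$.
\end{proof}

Splitting a functional into real and imaginary parts, we obtain the following.

\begin{corollary}\label{repc}
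A normal functional $f$ on $\fm$ which is bounded on $\J_*$ equals $\langle a,\cdot\rangle$ for a unique $a\in L^\varphi(\M)$, and $\|a\|_\varphi\lesssim\sup_{\J_*}|f|$.
\end{corollary}

\section{An inequality for positive maps}

\begin{theorem}\label{key}
Let $T:\M_1\to\M_2$ be sub-Markov. For every scale,
\[
[Tx,y]\lesssim1,\qquad x\in\J(\M_1),\quad y\in\J_*(\M_2).
\]
\end{theorem}

The difficulty is that $T$ does not preserve the positivity of the matrix $(a_j^*a_k)$. Three lemmas will make up for this.

Consider a scale $(u_j,v_j)_{j=1}^n$ with finite positive entries, and put $\lambda_j=u_j^2v_j^2$. Call a family $(a_j)$ over $\fn$ \emph{admissible} if
\begin{equation}\label{adm}
\Big\|\sum_ja_ja_j^*\Big\|\le1,\qquad\sum_j\lambda_j\nu(a_j^*a_j)\le1,\qquad\Big\|\sum_ja_j^*a_j\Big\|\le1 .
\end{equation}
The elements of $\J$ are the $|\sum u_ja_j|^2$, and those of $\J_*$ the $|\sum v_ja_j|^2$, where $(a_j)$ satisfies the first two conditions. The third can be gained by a stopping argument. It follows the idea of Cuculescu's construction \cite{C}, with resolvents in place of projections.

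\begin{lemma}\label{stop}
If $(a_j)$ satisfies the first two conditions of \eqref{adm}, there is a family $(a_j')$ such that $\sum u_ja_j'=\sum u_ja_j$ and $(a_j'/4)$ is admissible. The same holds with $v_j$ in place of $u_j$.
\end{lemma}

\begin{proof}
Put $S_j=\sum_{i\ge j}a_i^*a_i$, $R_j=(\I+S_j)^{-1}$ and $\Delta_j=R_{j+1}-R_j$, with $R_{n+1}=\I$. Using the resolvent identity twice, we get
\[
\Delta_j=R_j|a_j|^2R_j+R_j|a_j|^2R_{j+1}|a_j|^2R_j\ge|a_jR_j|^2 .
\]
Also $\sum_{i\ge j}\Delta_i=\I-R_j$, which is majorised by both $\I$ and $S_j$. Define
\[
c_j=\sum_{i\le j}\frac{u_i}{u_j}\,a_i,\qquad a_j'=a_jR_j+c_j\Delta_j .
\]
Changing the order of summation gives $\sum_ju_jc_j\Delta_j=\sum_iu_ia_i(\I-R_i)$. Hence $\sum u_ja_j'=\sum u_ja_j$.

The triangular matrix $(u_i/u_j)_{i\le j}$ has norm at most $2$. So the row $(c_j)$ has norm at most $2$, and the row $(a_j')$ has norm at most $3$. For any vector $\eta$ we have $\|a_j'\eta\|\le3\|\Delta_j^{1/2}\eta\|$, that is, $|a_j'|^2\le9\Delta_j$. Therefore $\sum|a_j'|^2\le9\,\I$, and
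\[
\sum_j\lambda_j\nu(|a_j'|^2)\le9\sum_j\lambda_j\nu(S_j)=9\sum_i\nu(|a_i|^2)\sum_{j\le i}\lambda_j\le9\cdot\frac{16}{15}<16 .\qedhere
\]
\end{proof}

The next lemma is the dual form of the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LP}. For completeness we recall the truncation proof of Haagerup and Musat \cite{HM}. The $\varepsilon_j$ are independent random signs.

\begin{lemma}\label{khin}
If $\|\sum a_ja_j^*\|\le1$ and $\|\sum a_j^*a_j\|\le1$, there is a function $X(\varepsilon)$ with values in the columns over $\M$ such that $\E\,\varepsilon_jX=a_j$ and $\|X(\varepsilon)\|\le\sqrt3$.
\end{lemma}

\begin{proof}
Passing to $\left(\begin{smallmatrix}0&a_j\\a_j^*&0\end{smallmatrix}\right)$, and back to the corner at the end, we may work with self-adjoint $a_j$ such that $\sum a_j^2\le\I$. For $S=\sum\varepsilon_ja_j$ we have
\[
\E S^4=\Big(\sum_ja_j^2\Big)^2+\sum_{j<k}(a_ja_k+a_ka_j)^2\le\I+2\sum_{j\ne k}a_ja_k^2a_j\le3\,\I .
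\]
Write $S=Y+Z$, where $Y$ is $S$ truncated to $[-\gamma,\gamma]$ and $\gamma=\sqrt3/2$. Then $|Z|\le S^2/(4\gamma)$. So the elements $z_j=\E\,\varepsilon_jZ$ satisfy $\sum z_j^2\le\E Z^2\le\I/4$. Repeat the argument with $(2z_j)$ and iterate. The resulting series is bounded by $\gamma(1+\frac12+\frac14+\cdots)=\sqrt3$.
\end{proof}

For finite columns $x$ over $\fn_1$ and $y$ over $\fn_2$ put
\[
N(x,y)=[T(x^*x),y^*y]^{1/2}.
\]
Since $T$ is positive, $N$ is a seminorm in each variable. The following estimate is a weak form of St\o rmer's decomposition of positive maps on $2\times2$ matrices \cite{St}.

\begin{lemma}\label{cs}
With $N_{ij}=N(x_i,y_j)$ we have
\[
|[T(x_1^*x_2),y_1^*y_2]|\le2(N_{11}N_{22}+N_{12}N_{21}).
\]
\end{lemma}

\begin{proof}
The number in question is a Fourier coefficient of the nonnegative function $(z,z')\mapsto N(x_1+zx_2,y_1+z'y_2)^2$ on the torus. Its modulus is therefore at most the mean value $\sum N_{ij}^2$. It does not change if $x_1,x_2,y_1,y_2$ are multiplied by $s^{1/2},s^{-1/2},t^{1/2},t^{-1/2}$. This gives the bound
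\[
stN_{11}^2+(st)^{-1}N_{22}^2+(s/t)N_{12}^2+(t/s)N_{21}^2 .
\]
Now minimise over $st$ and $s/t$ independently.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The given $x$ and $y$ involve finitely many indices. Replace an entry $0$ of the scale by a small positive number, and an entry $\infty$ by a large one. At such an index one of the two families vanishes, and the bounds for the other change arbitrarily little. So after halving $x$ and $y$ we may assume that the scale is finite, with finite positive entries. By Lemma \ref{stop} it remains to bound, independently of $n$,
\[
K=\sup N\Big(\sum_ku_ka_k,\sum_mv_mb_m\Big).
\]
The supremum is over all such scales of length at most $n$, and all admissible families $(a_k)$ over $\fn_1$ and $(b_m)$ over $\fn_2$. Using $T$ and $T^\dagger$ we get $N(a_k,b_m)^2\le\min\{\lambda_m^{-1},\lambda_k^{-1}\}$. Hence $N(u_ka_k,v_mb_m)\le1$, and $K\le n^2$ is finite. We shall prove that
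\begin{equation}\label{boot}
K\le3\cdot2^{14}+2^{-10}K ,
\end{equation}
which gives $K\le2^{16}$.

Split both sums according to the residues of $k$ and $m$ modulo $L=2^7$. There are $2^{14}$ pairs of residue classes. Each pair can be written as $(r+L\mathbb Z,\ r+d+L\mathbb Z)$ with $|d|\le L/2$. Fix one, and put
\[
x_i=u_{r+Li}\,a_{r+Li},\qquad y_i=v_{r+d+Li}\,b_{r+d+Li},
\]
with the value $0$ outside the range of the scale. For $F\subset\mathbb Z$ let $x_F=\sum_{i\in F}x_i$ and $y_F=\sum_{i\in F}y_i$. By the triangle inequality, \eqref{boot} follows once we show that
\begin{equation}\label{goal}
N(x_{\mathbb Z},y_{\mathbb Z})\le3+2^{-24}K .
\end{equation}

\emph{Step 1: disjoint sets of indices.} Subfamilies of admissible families are admissible, so $N(x_F,y_G)\le K$ for all $F,G$. We claim that
\begin{equation}\label{gain}
N(x_F,y_G)\le K/\kappa\quad\text{if }F\cap G=\emptyset,\qquad\text{where }\kappa=2^{L/2-1}=2^{63}.
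\end{equation}
Keep only the indices in $r+LF$ and in $r+d+LG$. Any two of them are at least $L/2$ apart. At the indices in $r+LF$ replace $(u_k,v_k)$ by $(\kappa u_k,v_k/\kappa)$. Consecutive ratios are still at least $2^{L/2}/\kappa=2$, so after renumbering we have a new scale. The numbers $\lambda_k$ are unchanged. Hence the $a_k$ with $k\in r+LF$ and the $b_m$ with $m\in r+d+LG$, completed by zeros, are admissible for it. The definition of $K$ gives $N(\kappa x_F,y_G)\le K$, as claimed.

\emph{Step 2: the matched terms.} Put $B_{ijkl}=[T(x_i^*x_j),y_k^*y_l]$, so that $N(x_{\mathbb Z},y_{\mathbb Z})^2$ is the sum of all the $B_{ijkl}$. The terms in which $(k,l)$ is a permutation of $(i,j)$ add up to
\[
\Sigma=\sum_{i,j}B_{ijij}+\sum_{i,j}B_{ijji}-\sum_iB_{iiii}.
\]
We claim that $\operatorname{Re}\Sigma\le6$. The last sum is nonnegative, so it suffices to bound each of the first two by $3$.

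Suppose that $d\ge0$. For a column $b$ over $\fn_2$ with entries $b^{(1)},b^{(2)},\dots$, let $\zeta(b)$ be the vector with components $h^{1/2}(b^{(1)})^*,h^{1/2}(b^{(2)})^*,\dots$ in $L^2(\M_2)$. Then $[z,b^*b']=(z\zeta(b)|\zeta(b'))$. Put $\tilde a_i=a_{r+Li}$ and $\zeta_i=u_{r+Li}\,\zeta(y_i)$. Since $u_kv_{k+d}\le\lambda_{k+d}^{1/2}$, we have $\sum\|\zeta_i\|^2\le1$. Let $X$ be given by Lemma \ref{khin} for $(\tilde a_i)$, and let $\zeta_\varepsilon=\sum\varepsilon_i\zeta_i$. With an independent copy $\varepsilon'$ of $\varepsilon$,
\begin{align*}
\sum_{i,j}B_{ijij}&=\sum_{i,j}(T(\tilde a_i^*\tilde a_j)\zeta_i\,|\,\zeta_j)=\E\,\big(T(X(\varepsilon)^*X(\varepsilon'))\zeta_\varepsilon\,\big|\,\zeta_{\varepsilon'}\big),\\
\sum_{i,j}B_{ijji}&=\sum_{i,j}(T(\tilde a_i^*\tilde a_j)\zeta_j\,|\,\zeta_i)=\E\,\big(T(X(\varepsilon)^*X(\varepsilon'))\zeta_{\varepsilon'}\,\big|\,\zeta_\varepsilon\big).
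\end{align*}
Both have modulus at most $3(\E\|\zeta_\varepsilon\|)^2\le3$. If $d<0$, then $u_kv_{k+d}\le\lambda_k^{1/2}$. In that case we write $B_{ijkl}=[T^\dagger(y_k^*y_l),x_i^*x_j]$ and interchange the roles of the two families.

\emph{Step 3: the remaining terms.} Give the indices $i$ independent, uniformly distributed colours $\gamma_i\in\{1,\dots,q\}$. Let $\Sigma_q$ be the sum of those $B_{ijkl}$ for which $(\gamma_k,\gamma_l)$ is a permutation of $(\gamma_i,\gamma_j)$. If $F_1,\dots,F_q$ are the colour classes, then $N(x_{\mathbb Z},y_{\mathbb Z})^2-\Sigma_q$ is a sum of at most $q^4$ terms
\[
[T(x_{F_e}^*x_{F_f}),\,y_{F_{e'}}^*y_{F_{f'}}],\qquad(e',f')\ne(e,f),\quad(e',f')\ne(f,e).
\]
When Lemma \ref{cs} is applied to such a term, each of the two products contains a factor to which \eqref{gain} applies. Therefore
\begin{equation}\label{colour}
|N(x_{\mathbb Z},y_{\mathbb Z})^2-\Sigma_q|\le4q^4K^2/\kappa .
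\end{equation}

The indicator of the event that $B_{ijkl}$ occurs in $\Sigma_q$ is
\[
\chi\{\gamma_i=\gamma_k,\ \gamma_j=\gamma_l\}+\chi\{\gamma_i=\gamma_l,\ \gamma_j=\gamma_k\}-\chi\{\gamma_i=\gamma_j=\gamma_k=\gamma_l\}.
\]
Each of these three events has probability $q^{-\alpha}$, where $\alpha\in\{0,1,2,3\}$ does not depend on $q$. Moreover $\alpha=0$ exactly when the same equalities hold for the indices themselves. Hence $\E\Sigma_q=\Pi(1/q)$ for a polynomial $\Pi$ of degree at most $3$, with
\[
\Pi(0)=\Sigma,\qquad\Pi(1)=N(x_{\mathbb Z},y_{\mathbb Z})^2 .
\]
Lagrange interpolation gives
\[
\Pi(0)=-\tfrac16\Pi(1)+4\Pi(\tfrac12)-\tfrac{27}2\Pi(\tfrac13)+\tfrac{32}3\Pi(\tfrac14),
\]
where the coefficients add up to $1$. So by \eqref{colour},
\[
|\Pi(1)-\Pi(0)|\le4\big(4\cdot2^4+\tfrac{27}2\cdot3^4+\tfrac{32}3\cdot4^4\big)K^2/\kappa\le2^{14}K^2/\kappa .
\]
Together with Step 2 this gives $N(x_{\mathbb Z},y_{\mathbb Z})^2\le6+2^{-49}K^2$, and \eqref{goal} follows.
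\end{proof}

The theorem will be used in the following form.

\begin{corollary}\label{keyc}
If $T:\M_1\to\M_2$ is sub-Markov and $y\in\J_*(\M_2)$, then $\|T^\dagger y\|_{\varphi_*}\lesssim1$. In particular, $\|y\|_{\varphi_*}\lesssim1$ for all $y\in\J_*$.
\end{corollary}

\begin{proof}
For $x\in\J(\M_1)$ we have $0\le\langle i_{\varphi_*}(T^\dagger y),x\rangle=[Tx,y]\lesssim1$. Apply Corollary \ref{repc} with $\varphi_*$ in place of $\varphi$. The second claim is the case of the identity map.
\end{proof}

\section{Normability and duality}

\begin{theorem}\label{banach}
Let $\varphi$ be any quasi-concave function.
\begin{enumerate}
\item The formula $\|a\|^0_\varphi=\sup\{|\langle a,y\rangle|:y\in\fm,\ \|y\|_{\varphi_*}\le1\}$ defines a norm on $L^\varphi(\M)$ with $\|a\|_\varphi\lesssim\|a\|^0_\varphi\lesssim\|a\|_\varphi$. Thus $L^\varphi(\M)$ is a Banach space, and its norm topology is the measure topology.
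\item Every self-adjoint $a\in L^\varphi(\M)$ is a difference $a_+-a_-$ of positive elements of $L^\varphi(\M)$ with $\|a_\pm\|_\varphi\lesssim\|a\|_\varphi$.
\item The pairing $\langle\cdot,\cdot\rangle$ extends to a bounded bilinear form on $L^\varphi(\M)\times L^{\varphi_*}(\M)$.
\item The functionals $\langle a,\cdot\rangle$ with $a\in L^\varphi(\M)$ are precisely the normal $\|\cdot\|_{\varphi_*}$-bounded functionals on $\fm$. If $\varphi_*(0+)=0$, then normality is automatic, and $L^\varphi(\M)$ is the dual of the closure of $i_{\varphi_*}(\fm)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a\in L^\varphi(\M)$ be self-adjoint. By \eqref{holder} and Corollary \ref{keyc}, $|\langle a,y\rangle|\lesssim\|a\|_\varphi$ on $\J_*$. So Theorem \ref{rep} gives $a=A^*wA$ with $\mu_1(A)^2\lesssim\|a\|_\varphi$. Splitting $w$ into its positive and negative parts proves (2).

For $a'\in L^{\varphi_*}(\M)$ the operator $Aa'A^*$ lies in $L^1(\M\ot B(\ell^2))$, and
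\[
|\tr(wAa'A^*)|\le3\mu_3(Aa'A^*)\le3\mu_1(A)^2\|a'\|_{\varphi_*}\lesssim\|a\|_\varphi\|a'\|_{\varphi_*}.
\]
If $a'$ is self-adjoint and is factorized in the same way as $A'^*w'A'$, then $AA'^*$ is in $L^2$. Hence $\tr(wAa'A^*)=\tr(w'A'aA'^*)$. This number is therefore independent of both factorizations, and is linear in each variable. For $a'=i_{\varphi_*}(b^*b')=D_bD_{b'}^*$ it equals $\langle a,b^*b'\rangle$. Extending by complex linearity we obtain (3), and also $\|a\|_\varphi^0\lesssim\|a\|_\varphi$.

Conversely, let $f$ be normal with $|f(y)|\le\|y\|_{\varphi_*}$ on $\fm$. By Corollary \ref{keyc} we have $|f|\lesssim1$ on $\J_*$. By Corollary \ref{repc}, $f=\langle a,\cdot\rangle$ with $\|a\|_\varphi\lesssim1$. This proves (1) and the first part of (4).

Finally, the inequality $\varphi_*(t)\le\varphi_*(r)(1+t/r)$ gives
\[
\|y\|_{\varphi_*}\le\varphi_*(r)\big(\|y\|+\nu(y)/r\big),\qquad y\in\fm^+,\quad r>0 .
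\]
If $\varphi_*(0+)=0$, $b\in\fn$ and $x_i\downarrow0$ in $\M$, it follows that $\|b^*x_ib\|_{\varphi_*}\to0$. So every $\|\cdot\|_{\varphi_*}$-bounded functional is normal.
\end{proof}

\section{Lifting positive maps to Orlicz spaces}

We can now prove the main theorem. The dual map of a positive multiple of a sub-Markov map is defined by homogeneity.

\begin{theorem}\label{main}
Let $\M_1,\M_2$ be von Neumann algebras with faithful normal semifinite weights $\nu_1,\nu_2$. Let $T:\M_1\to\M_2$ be a positive linear map with
\[
T(\I)\le C\I,\qquad\nu_2\circ T\le C\nu_1 .
\]
Let $\varphi$ be quasi-concave, for instance the fundamental function of an arbitrary Orlicz function. Then there is a positive linear map $T_\varphi:L^\varphi(\M_1)\to L^\varphi(\M_2)$ such that
\[
T_\varphi(i_\varphi(x))=i_\varphi(Tx)\quad(x\in\fm_1),\qquad\|T_\varphi a\|_\varphi\lesssim C\|a\|_\varphi\quad(a\in L^\varphi(\M_1)).
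\]
It is determined by the formula $\langle T_\varphi a,y\rangle=\langle a,T^\dagger y\rangle$ for $y\in\fm_2$, and $(ST)_\varphi=S_\varphi T_\varphi$.
\end{theorem}

\begin{proof}
We may assume that $C=1$. For $a\in L^\varphi(\M_1)$ the functional $f=\langle a,T^\dagger(\cdot)\rangle$ on $\fm_2$ is normal by Lemma \ref{dual}. If $y\in\J_*(\M_2)$, then $T^\dagger y\in\fm_1^+$. So \eqref{holder} and Corollary \ref{keyc} give
\[
|f(y)|\le3\|a\|_\varphi\|T^\dagger y\|_{\varphi_*}\lesssim\|a\|_\varphi .
\]
By Corollary \ref{repc} there is a unique $T_\varphi a\in L^\varphi(\M_2)$ with $f=\langle T_\varphi a,\cdot\rangle$, and $\|T_\varphi a\|_\varphi\lesssim\|a\|_\varphi$. Uniqueness implies linearity, and positivity follows from the last assertion of Theorem \ref{rep}. For $x\in\fm_1$ we have
\[
\langle i_\varphi(x),T^\dagger y\rangle=[Tx,y]=\langle i_\varphi(Tx),y\rangle .
\]
The composition rule follows from $(ST)^\dagger=T^\dagger S^\dagger$.
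\end{proof}

\begin{corollary}
The spaces $L^\varphi(\M)$ carry norms, equivalent to $\|\cdot\|_\varphi$ up to absolute constants, for which every sub-Markov map induces a contraction. In particular, every semigroup of positive unital maps which preserves a faithful normal state acts as a semigroup of positive contractions on both $L^{\cosh-1}(\M)$ and $L\log(L+1)(\M)$.
\end{corollary}

\begin{proof}
Take as the norm of $a$ the supremum of $\|T_\varphi a\|^0_\varphi$ over all sub-Markov maps $T$ defined on $(\M,\nu)$.
\end{proof}

The lifting theorems of \cite{LM} and \cite{HJX} use positivity only to obtain bounds on $L^\infty$ and $L^1$, and then interpolate. For general weights this route is closed except in the case of $L^p$.

\begin{proposition}
Suppose there is a constant $C$ such that $\|Tx\|_\varphi\le C\|x\|_\varphi$ for every linear map $T$ between finite dimensional algebras with faithful weights which is contractive on both $L^\infty$ and $L^1$. Then $\varphi$ is equivalent to a power $t^\alpha$.
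\end{proposition}

\begin{proof}
For a matrix algebra with weight $\operatorname{Tr}(\varrho\,\cdot)$, the crossed product is the algebra of bounded matrix functions of $r>0$. Its trace is $\int\operatorname{Tr}(\cdot)\,dr$, and $h(r)=\varrho/r$. Take $M_2(\mathbb C)$ with $\varrho=\operatorname{diag}(s,t)$, and $\mathbb C$ with $\varrho=\sqrt{st}$. Then
\[
\|e_{12}\|_\varphi=\sqrt{\varphi(s)\varphi(t)},\qquad\|1\|_\varphi=\varphi(\sqrt{st}).
\]
The maps $x\mapsto x_{12}$ and $z\mapsto ze_{12}$ are contractive on $L^\infty$ and on $L^1$. So these two numbers agree up to the factor $C$. The monotone function $F(r)=\log\varphi(e^r)$ therefore satisfies $|2F(\frac{r+r'}2)-F(r)-F(r')|\le2\log C$. By Hyers' theorem \cite{Hy} it is at bounded distance from an affine function.
\end{proof}

\section{Regular observables and states of finite entropy}

In this section $\nu$ is a faithful normal state, so that $\fm=\M$ and $i_\varphi(x)=\varphi(h)^{1/2}x\varphi(h)^{1/2}$. We take $\varphi(t)=1/\operatorname{arcosh}(1+1/t)$, the fundamental function of $\cosh-1$. The complementary function of $\cosh-1$ is equivalent to $u\log(1+u)$ \cite{ML}. Hence $L^{\varphi_*}(\M)$ is the space $L\log(L+1)(\M)$.

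For self-adjoint $x\in\M$ let $\nu^x$ be Araki's perturbed functional \cite{A}. Following Streater \cite{S}, Jen\v{c}ov\'a \cite{J} considers the convex function and the norm
\[
\Phi(x)=\tfrac12\big(\nu^x(\I)+\nu^{-x}(\I)\big)-1,\qquad\|x\|_{\exp}=\inf\{\lambda>0:\Phi(x/\lambda)\le1\}.
\]
She proves that $\omega\in\M_*^+$ is $\|\cdot\|_{\exp}$-bounded if and only if the relative entropy $S(\omega\|\nu)$ is finite \cite[Section 2.5]{J}. She also remarks that it is unclear how to introduce an exponential structure on states by means of spaces such as those of \cite{L}. The two constructions in fact give equivalent norms.

\begin{theorem}\label{entropy}
For self-adjoint $x\in\M$ we have $\frac15\|x\|_{\exp}\le\|x\|_\varphi\le4\|x\|_{\exp}$. A functional $\omega\in\M_*^+$ has finite relative entropy $S(\omega\|\nu)$ if and only if $\omega=\langle a,\cdot\rangle$ for a positive element $a$ of $L\log(L+1)(\M)$. The states of finite relative entropy span this space.
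\end{theorem}

\begin{proof}
For self-adjoint $X$ affiliated with $\A$ put $n(X)=\tau(\chi_{(0,\infty)}(X))$. Araki's expansion of the cocycle $(D\nu^x:D\nu)_t$ is the Dyson series of $e^{it(x+\log h)}h^{-it}$. So the density of $\nu^x$ in $L^1(\M)$ is $\exp(x+\log h)$, and
\[
\nu^x(\I)=n(x+\log h).
\]

We use the standard min-max properties of $n$. On bounded operators it is monotone, and invariant under $X\mapsto G^*XG$ for invertible $G$. Compression by a projection does not increase $n$, and lowers it by at most the trace of the discarded projection. Let $E_k=\chi_{[1/k,k]}(h)$. For $X=x+\alpha\log h$, and also for $X=i_\varphi(x)-\I$, we have
\[
n(X)=\sup_kn(E_kXE_k).
\]
The inequality $\le$ here is the lower semicontinuity of $n$. In the first case $E_kXE_k\to X$ in the strong resolvent sense. In the second $E_ki_\varphi(x)E_k\to i_\varphi(x)$ in measure, because $\varphi(0+)=0$ and $\tau(\chi_{(k,\infty)}(h))=1/k$. Conjugation by $\varphi(h)^{-1/2}E_k$ shows that
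\[
n\big(E_k(i_\varphi(x)-\I)E_k\big)=n\big(E_k(x-\varphi(h)^{-1})E_k\big).
\]
Now $1/\varphi(t)\ge-\log t$ for all $t$, while $1/\varphi(t)\le-2\log t$ for $t\le1/3$. Since $\tau(\chi_{(1/3,\infty)}(h))=3$, we conclude that
\[
\nu^{x/2}(\I)-3\le n(i_\varphi(x)-\I)\le\nu^x(\I).
\]
Adding the same inequalities for $-x$ gives
\[
2\Phi(x/2)-4\le\tau\big(\chi_{(1,\infty)}(|i_\varphi(x)|)\big)\le2\Phi(x)+2 .
\]
If $\|x\|_\varphi\le1$, then $\Phi(x/2)\le5/2$, and so $\Phi(x/5)\le1$ by convexity. If $\Phi(x)\le1$, then $\mu_4(i_\varphi(x))\le1$, and so $\|x\|_\varphi\le4$ by \eqref{mu}. This proves the first claim.

By Jen\v{c}ov\'a's result, $S(\omega\|\nu)$ is thus finite exactly when $\omega$ is $\|\cdot\|_\varphi$-bounded. The remaining claims follow from parts (4) and (2) of Theorem \ref{banach}, applied to $\varphi_*$, and from the positivity assertion in Theorem \ref{rep}.
\end{proof}

\begin{remark}
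Theorems \ref{banach}, \ref{main} and \ref{entropy} show that $L^{\cosh-1}(\M)$ and $L\log(L+1)(\M)$ behave on every algebra with a faithful normal state as was proposed in \cite{ML}. They are Banach spaces in duality, the second is spanned by the states of finite relative entropy, and every positive dynamics which preserves the state acts on both. We have not tried to optimise the constants. In particular, we do not claim that sub-Markov maps are contractions for the original quasi-norm $\mu_1$.
\end{remark}

\end{document}
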